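\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\renewcommand{\theaxiom}{\Alph{axiom}}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mant}{Mant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\cris}{cris}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Igfr}{\mathfrak{Ig}}
\newcommand{\Isog}{\mathrm{Isog}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
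\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Sscr}{\mathscr{S}}
\newcommand{\Ssb}{\bar{\mathscr{S}}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\Yscr}{\mathscr{Y}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Fscr}{\mathscr{F}}
\newcommand{\Lxi}{\mathscr{L}_\xi}
\newcommand{\Mfr}{\mathfrak{M}}
\newcommand{\Nfr}{\mathfrak{N}}
\newcommand{\Vfr}{\mathfrak{V}}
\newcommand{\Yfr}{\mathfrak{Y}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

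\title[A short proof of Mantovan's formula]{A short proof of Mantovan's formula for Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamacher and Kim which expresses the $l$-adic cohomology of a Shimura variety of Hodge type, with coefficients in any automorphic sheaf, through the cohomology of Igusa varieties and Rapoport--Zink spaces. The Igusa varieties and the almost product structure are obtained from Rapoport--Zink uniformisation by testing equations at closed points. The formula then follows from descent along finite covers of a Newton stratum. We need neither crystalline tensors in families, nor an equivariant duality theorem, nor Igusa stacks.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to simplify the proof of Mantovan's formula for Shimura varieties of Hodge type. The formula writes the cohomology of a Shimura variety as a sum over the Newton strata of its reduction modulo $p$. Each summand is built from a local object, a tower of Rapoport--Zink spaces, and a global one, an Igusa variety. It goes back to Harris and Taylor \cite{HT}. Mantovan proved it for compact unramified PEL Shimura varieties \cite{Ma04,Ma05}, Lan and Stroh removed the compactness assumption \cite{LS}, and Hamacher and Kim treated the Hodge type case \cite{HK}.

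We work under the hypotheses of \cite{HK}. Let $(\Gsf,\Xsf)$ be a Shimura datum of Hodge type, of dimension $d$, with class of Hodge cocharacters $\{\mu\}$. Let $p>2$ be a prime such that $G=\Gsf_{\QQ_p}$ splits over a tame extension and $p\nmid|\pi_1(\Gsf^{\mathrm{der}})|$. Let $E$ be the completion of the reflex field at a place above $p$, and put $k=\overline{\mathbb F}_p$. Fix a Bruhat--Tits stabiliser group scheme $\Gscr$ of $G$. For sufficiently small $\Ksf^p\subset\Gsf(\Af^p)$, let $\Sscr$ be a Kisin--Pappas model of level $\Gscr(\ZZ_p)\Ksf^p$, with its finite morphism to a Siegel modular scheme $\Sscr'$. The Barsotti--Tate group at any $x\in\Sscr(k)$ carries crystalline tensors $t_x$, and its isogeny class with tensors is an element of $B(G,\{\mu\})$. Finally, fix a prime $l\ne p$ and an algebraic representation $\xi$ of $\Gsf$ over $\Ql$, with automorphic sheaf $\Lxi$.

The following are the two axioms of \cite{HK}. They are imposed for all sufficiently small $\Ksf^p$. The notation in the first is explained in \S\ref{ss:siegel} and \S\ref{ss:adlv}.

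\begin{axiom}\label{axA}
Let $\Theta'_z$ be the Siegel uniformisation map attached to a point of $\Sscr(k)$ in the class $b$ and a tensor-preserving framing. For every point $y$ of the affine Deligne--Lusztig set $X_\mu(b)$, exactly one $x\in\Sscr(k)$ above $\Theta'_z(y)$ has the same crystalline tensors as $y$.
\end{axiom}

\begin{axiom}\label{axB}
Let $\Ssb_m$ be the geometric special fibre of the normalisation of $\Sscr$ in the Shimura variety $\Sh_m$ with full level $p^m$ structure. For all $i$ and $m$, the natural map $\HH^i_c(\Ssb_m,\RR\Psi\Lxi)\to\HH^i_c(\Sh_{m,\bar E},\Lxi)$ is bijective.
\end{axiom}

The geometric part of the proof consists of the following statement. Here $\Mfr'$ and $\Igfr'$ denote the Rapoport--Zink space and the flat lift of the perfect Igusa variety $\Ig'$ for the Siegel datum.

\begin{introthm}[cf.\ \S\ref{s:RZ} and \S\ref{s:newton}]\label{thm1}
Assume Axiom~\ref{axA}, and let $b$ be a class which occurs in $\Sscr(k)$. The Rapoport--Zink space $\Mfr^b$ and the Igusa variety $\Ig^b\subset\Ig'$ of Hodge type exist, and the Siegel morphism $\Igfr'\times\Mfr'\to\Sscr'$ lifts uniquely to $\pi\colon\Igfr^b\times\Mfr^b\to\Sscr$. The Newton stratum $\Ssb^b$ is locally closed, and on $k$-points $\pi$ is a $J_b(\QQ_p)$-torsor over it.
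\end{introthm}

Let $(\Mcal^b_m)_m$ be the tower over the generic fibre of $\Mfr^b$; its cohomology is always taken geometrically. For an admissible representation $\varrho$ of $J_b(\QQ_p)$, put
\[
\Mant_{b,\mu}(\varrho)=\sum_{n,j}(-1)^{n+j}\varinjlim_m\Ext^n_{J_b(\QQ_p)}\bigl(\HH^j_c(\Mcal^b_m,\Ql),\varrho\bigr)(-d),
\]
with $\Ext$ taken in the category of smooth representations.

\begin{introthm}[{\cite[Theorem in the introduction]{HK}}; cf.\ \S\ref{ss:end}]\label{thm2}
Assume Axioms~\ref{axA} and~\ref{axB}. Then, as virtual representations of $\Gsf(\Af)\times W_E$,
\begin{multline*}
\sum_i(-1)^i\varinjlim_{\Ksf}\HH^i_c\bigl(\Sh_\Ksf(\Gsf,\Xsf)_{\bar E},\Lxi\bigr)\\
=\sum_{b\in B(G,\{\mu\})}\sum_i(-1)^i\Mant_{b,\mu}\Bigl(\varinjlim_{\Ksf^p}\HH^i_c(\Ig^b_{\Ksf^p},\Lxi)\Bigr),
\end{multline*}
where a class with empty Newton stratum contributes zero.
\end{introthm}

Our proof rests on three observations.
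\begin{enumerate}
\item Fix one point $y_1$ of the tower $(\Mcal^b_m)$ in characteristic zero. Then $\Ig^b$ is the locus of those $z\in\Ig'$ for which the Siegel point attached to $(z,y_1)$ lies on the Shimura variety of $\Gsf$. This is a closed condition, so tensors are needed only at closed points of the special fibre.
\item A function on $\Igfr^b\times\Mfr^b$ vanishes, or is divisible by $p^n$, as soon as this holds on each slice $\{z\}\times\Mfr^b$. So the product structure follows formally from uniformisation.
\item Each sufficiently large quasi-compact closed subset $Z$ of $\Mfr^b$ gives a finite cover of $\Ssb^b$. The first page of its descent spectral sequence is computed by the Leray--Hirsch argument. As $Z$ grows, this page converges to the standard complex computing the $\Ext$ groups in $\Mant_{b,\mu}$.
\end{enumerate}

Let us compare this with the known proofs. Hamacher and Kim construct tensors on the display of the universal Barsotti--Tate group, using relative and integral $p$-adic Hodge theory. They then use the formal group of tensor-preserving quasi-isogenies \cite{WKim}, Mantovan's theorem on nearby cycles for Drinfeld models, a K\"unneth formula over the Hecke algebra, and Mieda's duality theorem \cite{Mi}. The later approach of Koshikawa \cite{Ko}, which is for PEL data, goes through the Hodge--Tate period map and sheaves on $\mathrm{Bun}_G$. Daniels, van Hoften, Kim and Zhang extended it to Hodge and abelian type by constructing Igusa stacks \cite{DHKZ1,DHKZ2}; see also \cite{DKim,CHZ}. That approach gives more than Theorem~\ref{thm2}, namely a filtration of the cohomology complex under weaker hypotheses.

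None of these tools is used here. We import the pointwise results of Kisin and Pappas, the basic properties of the Siegel moduli problems, a group-theoretic finiteness theorem of Rapoport and Zink, and general facts on \'etale cohomology and smooth representations. Perfectoid spaces enter only through Lemma~\ref{lem:acyclic}. From \cite{HK} we take only definitions.

Several ideas below are due to others. The construction of $\Mfr^b$ inside a fibre product is that of Howard--Pappas \cite{HP} and Hamacher--Kim, and the parallel transport in Lemma~\ref{lem:clopen} follows Kisin \cite[\S2.3]{Ki}. Observation (1) was suggested by the description of Igusa varieties as fibres of the Hodge--Tate period map \cite{CS17}; D.~Kim \cite{DKim} also derives the Hodge type theory from the Siegel case on the generic fibre. Covering $\Mcal^b_m$ by translates of a tube is a device of Fargues \cite{Fa}, also used in \cite{Mi}, and Theorem~\ref{thm:ss} extends the shape of his spectral sequence for the basic locus to all strata. The use of auxiliary models for Hecke operators at $p$ goes back to \cite{Ma04}.

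The first two sections collect the results that we quote. Section~\ref{s:RZ} constructs the Rapoport--Zink spaces, and Section~\ref{s:newton} the Igusa varieties and the product structure. The formula is proved in Section~\ref{s:coh}.

\section{Review of nearby cycles and the cohomology of tubes}

Let $W=W(k)$, let $L$ be the completed maximal unramified extension of $E$, and let $O$ be its ring of integers. Let $C$ be the completion of an algebraic closure $\bar L$ of $L$. We write $\Lambda$ for any of the rings $\ZZ/l^n$. If no coefficients are displayed, they are $\Ql$.

\subsection{Perfect schemes}\label{ss:perfect}
We replace special fibres and underlying reduced schemes by their perfections. This does not change \'etale cohomology. The words ``variety'', ``finite'' and ``proper'' are then understood up to perfection.

Every $k$-scheme below is, locally, integral over a variety. Such a scheme is Jacobson, and its closed points are its $k$-points. So closed subsets are determined by their $k$-points, and a morphism of \'etale sheaves is an isomorphism if it is so at all $k$-points. An integral morphism which is injective (resp.\ bijective) on $k$-points is a closed immersion (resp.\ an isomorphism), because universal homeomorphisms of perfect schemes are isomorphisms \cite[Lemma~3.8]{BS}.

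\subsection{Tubes}
Let $\Yfr$ be a formal $O$-scheme which locally has a finitely generated ideal of definition. We write $\Yfr_C$ for its generic fibre over $C$. In non-noetherian situations we regard it as a diamond, in order to have an \'etale site \cite[\S15]{Sch17}. There is a specialisation morphism $\spe\colon(\Yfr_C)_{\et}\to(\Yfr^{\red})_{\et}$, functorial in $\Yfr$.

Let $\Yscr$ be a separated $O$-scheme of finite type whose generic fibre is smooth of pure dimension $d$. Let $f\colon Y\to\Yscr_L$ be finite \'etale, and put $\Psi=\RR\Psi(f_*\Lambda)$. Given morphisms $\theta\colon\Yfr\to\Yscr$ and $U\to\Yfr_C\times_{\Yscr}Y$, the canonical map $\spe^*\Psi\to f_*\Lambda$ induces a pull-back
\begin{equation}\label{eq:sp}
\spe^*\colon\HH^j(\Yfr^{\red},\theta^*\Psi)\longrightarrow\HH^j(U,\Lambda),
\end{equation}
which is natural in all the data. If $\Yfr$ is the completion of $\Yscr$ along a closed subset $Z$ of the special fibre, we call $\tube Z=\Yfr_C\times_\Yscr Y$ the \emph{tube} of $Z$.

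\begin{prop}[Berkovich, Huber]\label{prop:tube}
The map $\spe^*\colon\HH^j(Z,\Psi)\to\HH^j(\tube Z,\Lambda)$ is bijective. Moreover, $\tube Z$ is an increasing union of quasi-compact opens $U$ such that $\HH^j(\tube Z,\Lambda)\to\HH^j(U,\Lambda)$ is bijective for all $j$ and all $\Lambda$.
\end{prop}

\begin{proof}
For the first assertion see \cite[Thm.~3.1]{Ber} or \cite[Prop.~3.15]{Hu98b}. Let $U_r\subset\tube Z$ be the locus where the local sections of the ideal of $Z$ have absolute value at most $|p|^{1/r}$. If $\Yscr$ is affine, then $\HH^*_c(U_r,\ZZ/l)\to\HH^*_c(\tube Z,\ZZ/l)$ is bijective for large $r$ by \cite[Thm.~2.9]{Hu98a}; cf.\ \cite[\S2]{Sch13}. A finite affine covering gives this for any $\Yscr$, and d\'evissage gives it for all $\Lambda$ with the same $r$. Now apply Poincar\'e duality \cite[\S7.5]{Hu96}.
\end{proof}

We call such $U$ \emph{large}. Put $\HH^j(\tube Z)=\bigl(\varprojlim_n\HH^j(\tube Z,\ZZ/l^n)\bigr)\otimes\Ql$. It is finite-dimensional and equals $\HH^j(U)$ for large $U$. The compactly supported $l$-adic cohomology of a tube or of a Rapoport--Zink space is the direct limit of that of its quasi-compact opens \cite[Prop.~2.1, Thm.~3.1]{Hu98c}. So Poincar\'e duality for large $U$ gives
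\begin{equation}\label{eq:PD}
\HH^{2d-j}(\tube Z)\cong\HH^j_c(\tube Z)^\vee(-d).
\end{equation}
Here restriction is dual to extension by zero, and finite \'etale pull-back is dual to the trace.

\subsection{Lifts of perfect schemes}
A perfect $k$-scheme $Y$ has a canonical flat lift $\Yfr$ over $O$, locally given by $\Spf(W(R)\otimes_WO)$. Each $z\in Y(k)$ lifts uniquely to an $O$-point of $\Yfr$, which we again denote by $z$.

\begin{lem}\label{lem:acyclic}
Let $U$ be a quasi-compact separated rigid space over $C$, and let $\nu\colon(\Yfr_C\times U)_{\et}\to Y_{\et}$ be the projection followed by specialisation. For $z\in Y(k)$, restriction to $\{z\}\times U$ is an isomorphism $(\RR\nu_*\Lambda)_z\cong\RR\Gamma(U,\Lambda)$.
\end{lem}

\begin{proof}
Let $Y_1$ be an affine \'etale neighbourhood of $z$, with lift $\Yfr_1$. As for any perfect $k$-scheme, $\RR\Gamma(Y_1,\Lambda)\cong\RR\Gamma(\Yfr_{1,C},\Lambda)$ by \cite[Lemma~4.4.3]{CS17}. The derived direct image of $\Lambda$ under a quasi-compact quasi-separated morphism commutes with any base change \cite[Prop.~17.6]{Sch17}. Hence $\RR\Gamma(\Yfr_{1,C}\times U,\Lambda)=\RR\Gamma(U,\RR\Gamma(Y_1,\Lambda))$. Take the direct limit over $Y_1$. It commutes with $\RR\Gamma(U,-)$, and $\varinjlim\RR\Gamma(Y_1,\Lambda)=\Lambda$.
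\end{proof}

\section{Integral models and the Siegel case}

\subsection{Kisin--Pappas models}\label{ss:KP}
All integral models are base changed to $O$, and $\Ksf^p$ is usually omitted from the notation. The Hodge embedding is chosen so that $\Gscr$ is a closed subgroup of $\mathrm{GSp}(V)$, for a self-dual $\ZZ_p$-lattice $V$. It is the stabiliser of a finite family of tensors $s$, defined over $\ZZ_{(p)}$. The Siegel level $\Ksf'^p\supset\Ksf^p$ is chosen so that $\Sh\to\Sh'$ is a closed immersion, and $\Sscr$ is the normalisation of the closure of $\Sh$ in $\Sscr'$. So $\Sscr$ is normal, flat over $O$, and finite over $\Sscr'$. The group $\Gsf(\Af^p)$ acts on the tower $(\Sscr_{\Ksf^p})$ by finite \'etale maps, and this tower defines $\Lxi$ as a lisse sheaf on $\Sscr$.

Let $A$ be the universal abelian scheme. Over $\Sh$, the tensors $s$ give \'etale tensors $t_{\et}$ on $T_pA$ and horizontal tensors $t_{\dR}$ on $\HH_1^{\dR}(A)$. The cover $\Sh'_m\to\Sh'$ classifies similitudes $V/p^m\cong A[p^m]$. Its closed subscheme $\Sh_m$ classifies those over $\Sh$ which take $s$ to $t_{\et}$.

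For a Barsotti--Tate group $\Hscr$ over $k$, let $D(\Hscr)$ be the dual of its contravariant Dieudonn\'e module. If $\Hscr$ is defined over $O_F$, with $F/L$ finite, the crystalline comparison gives an injection $\cris$ from Galois-invariant tensors on $T_p\Hscr[1/p]$ to Frobenius-invariant tensors on $D(\Hscr_k)[1/p]$. It commutes with quasi-isogenies. A polarised Barsotti--Tate group over $k$ with tensors $u$ is \emph{of type $(\Gscr,\mu)$} if there is an isomorphism $(D(\Hscr),u)\cong(V\otimes W,s)$ under which the Hodge filtration is a point of the local model of $(\Gscr,\{\mu\})$.

\begin{prop}[{\cite[\S3.3, Prop.~3.2.17, Prop.~4.2.2]{KP}}]\label{prop:KP}
Let $x\in\Sscr(k)$.
\begin{enumerate}
\item For a lift $\tilde x\in\Sscr(O_F)$ of $x$, the tensors $t_x=\cris(t_{\et,\tilde x})$ do not depend on $\tilde x$. They correspond to $t_{\dR,\tilde x}$ under the isomorphism $D(A_x[p^\infty])\otimes_WF\cong\HH_1^{\dR}(A_{\tilde x,F})$.
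\item The pair $(A_x[p^\infty],t_x)$ is of type $(\Gscr,\mu)$.
\item The set of polarised deformations of $A_x[p^\infty]$ to $O_F$ which come from lifts of $x$ depends only on the polarised Barsotti--Tate group with tensors $(A_x[p^\infty],t_x)$.
\end{enumerate}
\end{prop}

The second half of (1) is the theorem of Blasius and Wintenberger. Concerning (3), see also Remark~\ref{rmk:verygood}. With the sign conventions of \cite{HK}, the isogeny class of $(A_x[p^\infty],t_x)$ lies in the finite set $B(G,\{\mu\})$ \cite[\S1.3]{KMS}. Let $\Ssb^b(k)$ be the set of points in the class $b$.

Until \S\ref{ss:end} we fix $b$ with $\Ssb^b(k)\neq\emptyset$, and we let $(\XX,t)$ be the polarised Barsotti--Tate group with tensors at one of its points. We drop $b$ from the notation for Rapoport--Zink spaces and Igusa varieties. All quasi-isogenies respect polarisations up to a scalar. Let $J'$ be the group of self-quasi-isogenies of $\XX$ and $\Gamma'\subset J'$ the group of automorphisms. The stabilisers of $t$ in these groups are $J=J_b(\QQ_p)$ and a compact open subgroup $\Gamma\subset J$.

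\subsection{The Siegel case}\label{ss:siegel}
Let $R$ be an $O$-algebra in which $p$ is nilpotent. The $R$-points of the Rapoport--Zink space $\Mfr'$ are the pairs $(\Hscr,\rho)$, where $\Hscr$ is a principally polarised Barsotti--Tate group over $R$ and $\rho\colon\XX_{R/p}\to\Hscr_{R/p}$ is a quasi-isogeny. It is a formal scheme locally formally of finite type, and its reduced scheme $X'$ has proper irreducible components \cite{RZ96}. Let $(\Mcal'_m)$ be the tower over its generic fibre $\Mcal'$.

The Igusa variety $\Ig'$ classifies points $A$ of $\Ssb'$ with an isomorphism $j\colon\XX\to A[p^\infty]$. Equivalently, it classifies classes $[A,j]$, where $j$ is a quasi-isogeny and $A$ is taken up to $p$-power quasi-isogeny. It is perfect, and it is a pro-\'etale $\Gamma'$-torsor over the central leaf $\bar C'$ of $\XX$; see \cite[\S4.3]{CS17} and \cite[\S\S2.2--2.3]{CS24}. The leaf is closed in the Newton stratum $N'\subset\Ssb'$ of $\XX$ \cite[Thm.~3.3]{Oo}.

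Let $z\in\Igfr'(R)=\Ig'(R/p)$ and $y=(\Hscr,\rho)\in\Mfr'(R)$. Choose the representative $(A,j)$ of $z$ for which $\rho j^{-1}$ is an isomorphism $A[p^\infty]\cong\Hscr_{R/p}$, and lift $A$ to $R$ by the Serre--Tate theorem. This defines
\[
\pi'\colon\Igfr'\times\Mfr'\to\Sscr'\qquad\text{with}\qquad\pi'^*A[p^\infty]=\Hscr .
\]
For $z\in\Ig'(k)$, the uniformisation map is $\Theta'_z=\pi'(z,-)$. It is formally \'etale.

The map $\pi'$ is invariant under the diagonal action of $J'$ and commutes with prime-to-$p$ Hecke operators. On generic fibres it extends to the towers at $p$ and commutes with $\mathrm{GSp}(V)(\QQ_p)$, since level structures and Hecke operators at $p$ are defined through $\Hscr$.

Let $q$ be the cardinality of the residue field of $E$, and let $\mathrm{Fr}\colon\XX\to\XX^{(q)}$ be the Frobenius isogeny. Replacing $\rho$ and $j$ by $\rho\,\mathrm{Fr}^{-1}$ and $j\,\mathrm{Fr}^{-1}$ defines the Weil descent data $\Phi$ on $\Mfr'$ and $\Igfr'$. They commute with $J'$, and $\pi'$ matches them with the descent datum of $\Sscr'$. The Frobenius isogeny of $A$ shows that $[A,j\,\mathrm{Fr}^{-1}]=[A^{(q)},j^{(q)}]$. Hence
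\begin{equation}\label{eq:frob}
\Phi\text{ is the absolute $q$-Frobenius of }\Ig'.
\end{equation}

Let $\Isog_n$ be the scheme of $p$-power quasi-isogenies $\phi\colon A_1\to A_2$ between points of $\Sscr'$ which respect level structures and for which $p^n\phi$ and $p^n\phi^{-1}$ are isogenies. Both projections $\Isog_n\to\Sscr'$ are proper \cite[Ch.~VII, \S4]{FC}.

\begin{lem}\label{lem:siegel}
Let $Z\subset X'$ be a quasi-compact closed subset.
\begin{enumerate}
\item An open subgroup of $J'$ acts trivially on $Z$, and $\{g\in J'\mid gZ\cap Z\ne\emptyset\}$ is relatively compact.
\item The morphism $\pi'\colon\Ig'\times Z\to N'$ is universally closed.
\item Let $z\in\Ig'(k)$. Then $\Theta'_z$ lifts to a finite \'etale cover $\Sscr'_1$ of $\Sscr'$ in such a way that it identifies the completion of $\Mfr'$ along $Z$ with the completion of $\Sscr_1'$ along a closed subset.
\end{enumerate}
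\end{lem}

\begin{proof}
These facts are standard; cf.\ \cite[\S5]{Oo} and \cite[Cor.~3.1.4]{Fa}.

(1) The Dieudonn\'e lattices of the points of $Z$ lie between $p^nD(\XX)$ and $p^{-n}D(\XX)$ for some $n$.

(2) For this $n$, the morphism factors as
\[
\Ig'\times Z\to\Ig'\times_{\Sscr'}\Isog_n\to\bar C'\times_{\Sscr'}\Isog_n\to N'.
\]
The first arrow is proper since $Z$ is proper, and the second is integral. The third is proper since $\bar C'$ is closed in $N'$.

(3) Lift $z=[A,j]$ to all prime-to-$p$ levels. Suppose two distinct points of $Z(k)$ have the same image at level $\Ksf_1'^p\subset\Ksf'^p$. Then they differ by a self-quasi-isogeny $\gamma\ne1$ of $A$ which lies in $\Ksf_1'^p$ and in the relatively compact set of (1). All such $\gamma$ lie in a fixed lattice of $\End(A)_\QQ$ and are bounded for the Rosati form. So there are finitely many, and a small $\Ksf_1'^p$ contains none. At that level $\Theta'_z$ is formally \'etale, and it is proper and injective on $Z$. The claim follows.
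\end{proof}

\section{Rapoport--Zink spaces of Hodge type}\label{s:RZ}

\subsection{Affine Deligne--Lusztig sets}\label{ss:adlv}
Let $X_\mu(b)\subset X'(k)$ be the set of $(\Hscr,\rho)$ such that $(\Hscr,\rho_*t)$ is of type $(\Gscr,\mu)$. It is the set of points of the affine Deligne--Lusztig variety attached to $b$ and the admissible set \cite[Prop.~3.4, \S5.4]{Zh}. The group $J$ has finitely many orbits on the irreducible components of this variety \cite{RZ99,HV}. In particular,
\begin{equation}\label{eq:cocompact}
X_\mu(b)\subset J\cdot Z(k)\quad\text{for some quasi-compact closed }Z\subset X'.
\end{equation}

Let $P$ be the set of pairs $(x,\psi)$, where $x\in\Sscr(k)$ and $\psi\colon\XX\to A_x[p^\infty]$ is a quasi-isogeny with $\psi_*t=t_x$. It is a $J$-torsor over the set $\Ssb^b(k)$. Put
\[
I=\{[A_x,\psi]\mid(x,\psi)\in P\}\subset\Ig'(k).
\]
Axiom~\ref{axA}, which we assume from now on, says that for $z\in I$ and $y=(\Hscr,\rho)\in X_\mu(b)$ there is exactly one $x\in\Sscr(k)$ above $\Theta'_z(y)$ with $t_x=\rho_*t$. In other words, the map
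\begin{equation}\label{eq:points}
P\to I\times X_\mu(b),\qquad(x,\psi)\mapsto\bigl([A_x,\psi],(A_x[p^\infty],\psi)\bigr),
\end{equation}
which is defined by Proposition~\ref{prop:KP}(2), is bijective.

\subsection{Definition of Rapoport--Zink spaces}
For $z\in I$ put $\Nfr_z=\Mfr'\times_{\Theta'_z,\Sscr'}\Sscr$. It is finite over $\Mfr'$, and its complete local rings at closed points are those of $\Sscr$. So it is normal and flat, and its generic fibre is a smooth closed subspace of $\Mcal'$ of pure dimension $d$.

\begin{lem}\label{lem:clopen}
The points $((\Hscr,\rho),x)\in\Nfr_z(k)$ with $t_x=\rho_*t$ are the $k$-points of an open and closed formal subscheme $\Mfr_z\subset\Nfr_z$.
\end{lem}

\begin{proof}
On the generic fibre, $\rho$ gives a horizontal trivialisation $D(\XX)\otimes_W\mathcal O\cong\HH_1^{\dR}(A)$ \cite[Prop.~5.15]{RZ96}. So $t_{\dR}-t$ is horizontal, and its vanishing locus is open and closed. By Proposition~\ref{prop:KP}(1), it vanishes at a classical point if and only if $t_x=\rho_*t$ at the specialisation of that point. Every $k$-point is such a specialisation, by flatness. Finally, a connected component of the normal flat formal scheme $\Nfr_z$ has connected generic fibre \cite[Thm.~7.4.1]{dJ}.
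\end{proof}

Let $\Theta_z\colon\Mfr_z\to\Sscr$ be the projection and $\Mcal_z$ the generic fibre of $\Mfr_z$. Put $\Mcal_{z,m}=\Mcal_z\times_{\Sh}\Sh_m$, a smooth closed subspace of $\Mcal'_m$. These are the definitions used in \cite{HK}.

We write $\Mcal'_\infty(\bar L)=\varprojlim_m\Mcal'_m(\bar L)$, and similarly for the other towers. An element of $\Mcal'_\infty(\bar L)$ is a triple $y=(\Hscr,\rho,\alpha)$, with $(\Hscr,\rho)\in\Mfr'(O_F)$ for a finite extension $F/L$ and $\alpha\colon V\cong T_p\Hscr$ a similitude. Call $y$ \emph{compatible} if, after enlarging $F$, the tensors $\alpha(s)$ are Galois-invariant and $\cris(\alpha(s))=\rho_*t$. This condition is stable under $G(\QQ_p)$.

\begin{lem}\label{lem:criterion}
For $z\in\Ig'(k)$ and $y\in\Mcal'_\infty(\bar L)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The point $y$ is compatible and $\pi'(z,y)\in\Sh_\infty(\bar L)$.
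\item[(b)] We have $z\in I$ and $y\in\Mcal_{z,\infty}(\bar L)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\pi'(z,y)$ lies in $\Sh_\infty(\bar L)$. As $\Sscr\to\Sscr'$ is finite, its image in $\Sh$ extends to a point $\tilde x\in\Sscr(O_F)$, with reduction $x$ say. We have $\alpha(s)=t_{\et,\tilde x}$, so $y$ is compatible if and only if $t_x=\rho_*t$. This equation implies $z=[A_x,\rho]\in I$, and it is the equation defining $\Mfr_z$.
\end{proof}

\begin{prop}\label{prop:indep}
The finite formal $\Mfr'$-scheme $\Mfr=\Mfr_z$ and the subspaces $\Mcal_m=\Mcal_{z,m}$ of $\Mcal'_m$ depend neither on $z\in I$ nor on $\Ksf^p$. The reduced scheme $X$ of $\Mfr$ is the closed subscheme of $X'$ with $X(k)=X_\mu(b)$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{eq:points} and \S\ref{ss:perfect}. By Proposition~\ref{prop:KP}(3), the set of classical points of $\Mcal_z\subset\Mcal'$ which specialise to $(\Hscr,\rho)\in X_\mu(b)$ depends only on $(\Hscr,\rho_*t)$. So $\Mcal_z(\bar L)$ is independent of $z$ and $\Ksf^p$.

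This set determines $\Mfr_z$. Indeed, let $\Spf B\subset\Mfr_z$ be the preimage of an affine open $\Spf B'\subset\Mfr'$. Then $B[1/p]$ is the reduced quotient of the Jacobson ring $B'[1/p]$ with the given closed points, and $B$ is the integral closure of $B'$ in $B[1/p]$. Finally, since $\cris$ is injective, $\Mcal_{z,\infty}(\bar L)$ is the set of compatible points above $\Mcal_z(\bar L)$.
\end{proof}

\begin{rmk}\label{rmk:verygood}
The proof of Proposition~\ref{prop:KP}(3) in \cite{KP} requires the Hodge embedding to be \emph{very good}, as was pointed out in \cite[\S1.3]{KPZ}. The same proviso applies to \cite{HK}, which relies on a stronger form of that statement. We use it only to see that $\Mcal_z$ is independent of $z$ and $\Ksf^p$. For other embeddings one can argue as follows, in the manner of \cite{GLX}.

The local Shimura variety of $(G,b,\mu)$ at level $m$ \cite[Lectures 23--24]{SW} is a smooth $d$-dimensional closed subspace of $\Mcal'_m$. Its classical points come from the compatible points whose Hodge filtration is of type $\mu$. So it contains $\Mcal_{z,m}$, necessarily as an open and closed subspace. By Lemma~\ref{lem:criterion} these subspaces are stable under $G(\QQ_p)$. Hence they are the preimages of a non-empty open and closed subset of the admissible period domain. That domain is connected \cite{GL}, so $\Mcal_{z,m}$ is the whole local Shimura variety.
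\end{rmk}

\subsection{Group actions}
By Lemma~\ref{lem:criterion}, the Hecke action of $G(\QQ_p)$ preserves the tower $(\Mcal_m)$. The group $J$ fixes $t$, and $\mathrm{Fr}$ takes $t$ to $t^{(q)}$. So $J$ and $\Phi$ preserve the equation $\psi_*t=t_x$. They therefore preserve $I$ and permute the spaces $\Mfr_z$ and $\Mcal_{z,m}$. By Proposition~\ref{prop:indep}, they act on $\Mfr$ and on each $\Mcal_m$.

\section{The geometry of Newton strata}\label{s:newton}

\subsection{Igusa varieties}

\begin{prop}\label{prop:igusa}
The set $I$ is the set of $k$-points of a closed subset of $\Ig'$.
\end{prop}

\begin{proof}
Fix a point $y_1=(\Hscr,\rho,\alpha)\in\Mcal_\infty(\bar L)$, with $(\Hscr,\rho)$ defined over $O_F$. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:indep},
\[
I=\{z\in\Ig'(k)\mid\pi'(z,y_1)\in\Sh_\infty(\bar L)\}.
\]
It suffices to show that the condition at each finite level $m$ is closed.

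Let $\Spec R\subset\Ig'$ be an affine open, so small that $\pi'(-,(\Hscr,\rho))$ maps it into an affine open of $\Sscr'$. We obtain a morphism of schemes $\Spec(W(R)\otimes_WO_F)\to\Sscr'$ along which $A[p^m]$ pulls back to $\Hscr[p^m]$. Let $F_m/F$ be a finite extension splitting $\Hscr[p^m]$. Then $\alpha$ defines
\[
h\colon\Spec(W(R)\otimes_WF_m)\to\Sh'_m,
\]
and $h(z)$ is the component of $\pi'(z,y_1)$ of level $m$. The subscheme $h^{-1}(\Sh_m)$ is cut out by elements of $W(R)\otimes_WO_{F_m}$, a finite free $W(R)$-module. Such an element vanishes at $z$ if and only if all Witt components of its coordinates vanish at $z$. These components lie in $R$, so the condition is closed.
\end{proof}

The \emph{Igusa variety} $\Ig=\Ig^b_{\Ksf^p}$ is this closed subset with its reduced structure, which is perfect. It is stable under $J$ and $\Phi$. We write $\Igfr$ for its flat lift and put $\Ical=\Igfr_C$.

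\subsection{The product structure}
By a \emph{slice} of $\Igfr\times\Mfr$ we mean a closed formal subscheme $\{z\}\times\Mfr$ with $z\in I$.

\begin{lem}\label{lem:slices}
The structure sheaf of $\Igfr\times\Mfr$ has no $p$-torsion. A local section is zero (resp.\ divisible by $p^n$) if its restriction to every slice is.
\end{lem}

\begin{proof}
Let $\Vfr$ be an affine open lying over an affine open $\Spf B\subset\Mfr$, and let $\Vfr_z\subset\Spf B$ be its slices. For a finite $B$-module $N$, let $N(\Vfr)$ and $N(\Vfr_z)$ be the modules of sections of its completed pull-backs. They are exact in $N$, by the flatness of $\Igfr$ over $O$ and the Artin--Rees lemma. We claim that $N(\Vfr)\to\prod_zN(\Vfr_z)$ is injective.

By passing to a limit, we may assume that an ideal of definition kills $N$. By exactness we may then assume that $N=B/\mathfrak p$ for an open prime $\mathfrak p$. In this case $N(\Vfr)$ is the ring of functions on an open subscheme of $\Ig\times_k\Spec B/\mathfrak p$. That scheme is reduced and its $k$-points are dense in every open subset, which proves the claim. Now apply the claim to the exact sequence $0\to B\xrightarrow{p^n}B\to B/p^n\to0$.
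\end{proof}

\begin{thm}\label{thm:product}
The morphism $\pi'$ lifts uniquely to $\pi\colon\Igfr\times\Mfr\to\Sscr$, and $\pi(z,-)=\Theta_z$ for $z\in I$. The lift is $J$-invariant and commutes with $\Phi$ and $\Gsf(\Af^p)$. On generic fibres,
\[
(\Ical\times\Mcal_C)\times_{\pi,\Sh}\Sh_m=\Ical\times\Mcal_{m,C},
\]
and the resulting maps $\pi_m\colon\Ical\times\Mcal_{m,C}\to\Sh_m$ commute with $G(\QQ_p)$.
\end{thm}

\begin{proof}
Let $\Spec S'\subset\Sscr'$ be an affine open with preimage $\Spec S\subset\Sscr$. Then $S$ has no $p$-torsion and $S'[1/p]\to S[1/p]$ is surjective. Let $\Vfr\subset\Igfr\times\Mfr$ be an affine open mapping to $\Spec S'$. On each slice, $\pi'^*\colon S'\to\mathcal O(\Vfr)$ extends to $S$ by means of $\Theta_z$. So, by Lemma~\ref{lem:slices}, $\pi'^*$ kills the kernel of $S'\to S$, and it induces $S\to\mathcal O(\Vfr)[1/p]$. Let $f\in S$, and choose $f'\in S'$ with image $p^nf$. Then $\pi'^*f'$ is divisible by $p^n$ on each slice, hence on $\Vfr$. So $S$ maps into $\mathcal O(\Vfr)$.

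The extension is unique since $\mathcal O(\Vfr)$ has no $p$-torsion. Therefore the local lifts glue. Prime-to-$p$ Hecke operators preserve $(A_x[p^\infty],t_x)$, so they act on the tower $(\Ig_{\Ksf^p})$. Equivariance of $\pi$ now follows from uniqueness.

Both sides of the displayed equation are open and closed in $\Ical\times(\Mcal\times_{\Mcal'}\Mcal'_m)_C$. They agree on every slice by Proposition~\ref{prop:indep}. By Lemma~\ref{lem:acyclic} in degree zero, their characteristic functions are equal. Compatibility with $G(\QQ_p)$ is inherited from the Siegel case.
\end{proof}

On $k$-points, $\pi$ is the inverse of \eqref{eq:points} followed by the $J$-torsor $P\to\Ssb^b(k)$. Let $y_0=(\XX,\mathrm{id})\in X(k)$.

\begin{cor}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item The set $\Ssb^b(k)$ underlies an open and closed subscheme $\Ssb^b$ of the preimage of $N'$ in $\Ssb$.
\item The map $\pi(-,y_0)$ makes $\Ig$ a pro-\'etale $\Gamma$-torsor over a closed subvariety $\bar C\subset\Ssb^b$.
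\item Let $Z\subset X$ be quasi-compact and closed, and let $\Delta\subset\Gamma$ be an open subgroup acting trivially on $Z$. Then $\pi$ induces a finite morphism $\Ig/\Delta\times Z\to\Ssb^b$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $N\subset\Ssb$ be the preimage of $N'$. By Lemma~\ref{lem:siegel}(2), $\pi\colon\Ig\times Z\to N$ is universally closed for every $Z$ as in (3).

(1) By \eqref{eq:cocompact}, $\Ssb^b(k)=\pi(\Ig\times Z)(k)$ for some $Z$, so it is closed in $N(k)$. As $N(k)$ is a finite disjoint union of such strata, it is also open.

(2) Put $\bar C=\pi(\Ig\times\{y_0\})$. The graph of $\pi(-,y_0)$ embeds $\Ig$ as a closed subscheme of the $\Gamma'$-torsor $\Ig'\times_{\bar C'}\bar C$. By \eqref{eq:points}, its fibre over each $k$-point of $\bar C$ is one $\Gamma$-orbit. For an open normal subgroup $\Delta'\subset\Gamma'$, the image of $\Ig$ in the finite \'etale $\bar C$-scheme $(\Ig'\times_{\bar C'}\bar C)/\Gamma\Delta'$ is closed and maps bijectively to $\bar C$. By \S\ref{ss:perfect} it is a section. These sections reduce the structure group to $\Gamma$, and the reduction is $\Ig$.

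(3) The morphism is universally closed. Its fibre over $\pi(z,y)$ is $\Delta\backslash\{g\in J\mid gy\in Z\}$, which is finite by Lemma~\ref{lem:siegel}(1).
\end{proof}

This completes the proof of Theorem~\ref{thm1}. The graph used in (2) identifies $\Ig$ with the closed subscheme of $\Ig'\times_{\Ssb'}\Ssb$ whose $k$-points are the tensor-preserving isomorphisms $\XX\cong A_x[p^\infty]$. So it is the Igusa variety of \cite{HK}.

For $\Ksf_1^p\subset\Ksf^p$, the map from $\Ig_{\Ksf^p_1}\times X$ to the pull-back of $\Sscr_{\Ksf_1^p}\to\Sscr_{\Ksf^p}$ under $\pi$ is finite, and it is bijective on $k$-points by \eqref{eq:points}. So it is an isomorphism. Hence the tower $(\Ig_{\Ksf^p})$ defines a $J$-equivariant lisse sheaf $\Lxi$ on $\Ig$, and
\begin{equation}\label{eq:L}
\pi^*\Lxi=\pr_1^*\Lxi\quad\text{on }\Ig\times X.
\end{equation}
The representation $\HH^i_c(\Ig,\Lxi)=\varinjlim_\Delta\HH^i_c(\Ig/\Delta,\Lxi)$ of $J$ is admissible. By \eqref{eq:frob}, $W_E$ acts trivially on it.

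\section{Cohomology of automorphic sheaves}\label{s:coh}

Let $\Psi_m$ be the complex of nearby cycles on $\Ssb$ of the direct image of $\Ql$ under $\Sh_m\to\Sh$, and let $\Psi_{m,\Lambda}$ be its analogue for $\Lambda$. Put $\Fscr_m=\Psi_m\otimes\Lxi$. Nearby cycles commute with finite direct images and $\Lxi$ is lisse on $\Sscr$, so
\begin{equation}\label{eq:Fm}
\HH^i_c(\Ssb,\Fscr_m)=\HH^i_c(\Ssb_m,\RR\Psi\Lxi).
\end{equation}
We omit pull-backs of these complexes from the notation. The cohomology of $\Ig\times Z$ means the direct limit over $\Delta$ of that of the varieties $\Ig/\Delta\times Z$. With torsion coefficients and without supports, this is ordinary \'etale cohomology.

\subsection{A K\"unneth formula}
Let $Z\subset X$ be quasi-compact and closed, hence proper. Let $\Mfr_{/Z}$ be the completion of $\Mfr$ along $Z$, and let $\tube Z_m\subset\Mcal_{m,C}$ be the preimage of its generic fibre. Let $z\in I$. Since $\Mfr$ is open and closed in $\Nfr_z$, Lemma~\ref{lem:siegel}(3) shows that $\Theta_z$ identifies $\Mfr_{/Z}$ with the completion of the \'etale $\Sscr$-scheme $\Sscr'_1\times_{\Sscr'}\Sscr$ along a closed subset. So Proposition~\ref{prop:tube} and \eqref{eq:PD} apply to $\tube Z_m$, and
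\begin{equation}\label{eq:slice}
\spe^*\colon\HH^j(\{z\}\times Z,\Psi_{m,\Lambda})\xrightarrow{\ \sim\ }\HH^j(\tube Z_m,\Lambda).
\end{equation}

\begin{lem}\label{lem:spread}
For $u\in\HH^j(\tube Z_m,\Lambda)$ there is a unique $\tilde u\in\HH^j(\Ig\times Z,\Psi_{m,\Lambda})$ such that
\[
\spe^*\tilde u=\pr_2^*u\quad\text{in }\HH^j(\Ical\times U,\Lambda)
\]
for all quasi-compact opens $U\subset\tube Z_m$. Its restriction to each $\{z\}\times Z$ corresponds to $u$ under \eqref{eq:slice}.
\end{lem}

\begin{proof}
Here $\spe^*$ is the map \eqref{eq:sp} for $\pi\colon\Igfr\times\Mfr_{/Z}\to\Sscr$ and $\pi_m$. It suffices to show that it is bijective when $U$ is large. Letting $\Ig$ vary in its \'etale site, we see that it comes from a morphism
\[
\RR\pr_{1*}\Psi_{m,\Lambda}\to\RR\nu_*\Lambda
\]
of complexes on $\Ig$, where $\nu\colon(\Ical\times U)_{\et}\to\Ig_{\et}$. By proper base change and Lemma~\ref{lem:acyclic}, its stalk at $z\in I$ is $\spe^*\colon\RR\Gamma(\{z\}\times Z,\Psi_{m,\Lambda})\to\RR\Gamma(U,\Lambda)$. This is an isomorphism by \eqref{eq:slice}.
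\end{proof}

By uniqueness, $u\mapsto\tilde u$ commutes with change of $\Lambda$, with restriction to smaller $Z$, and with translation by $J$. It is injective, and the stabiliser of $Z$ in $J$ acts smoothly on its target. So the stabiliser acts smoothly on $\HH^j(\tube Z_m,\Lambda)$.

Choose an open pro-$p$ subgroup $\Delta\subset\Gamma$ acting trivially on $Z$ and on the finite group $\HH^*(\tube Z_m,\ZZ/l)$. Taking $\Delta$-invariants of smooth $\Lambda$-modules is exact. So, by induction on $n$, $\Delta$ acts trivially on every $\HH^*(\tube Z_m,\ZZ/l^n)$. Hence all the classes $\tilde u$ descend uniquely to the variety $\Ig/\Delta\times Z$. Passing to the limit over $n$, we obtain
\[
\HH^j(\tube Z_m)\to\HH^j(\Ig/\Delta\times Z,\Psi_m),\qquad u\mapsto\tilde u .
\]

\begin{prop}\label{prop:kuenneth}
The map $a\otimes u\mapsto\pr_1^*a\cup\tilde u$ is an isomorphism
\[
\bigoplus_{i+j=r}\HH^i_c(\Ig,\Lxi)\otimes\HH^j(\tube Z_m)\xrightarrow{\ \sim\ }\HH^r_c(\Ig\times Z,\Fscr_m).
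\]
It commutes with restriction to smaller $Z$ and with translation by $J$.
\end{prop}

\begin{proof}
Let $(u_e)$ be a homogeneous basis of $\HH^*(\tube Z_m)$. The classes $\tilde u_e$ define a morphism $\bigoplus_e\Ql[-\deg u_e]\to\RR\pr_{1*}\Psi_m$ on $\Ig/\Delta$. They restrict to a basis on each fibre $\{z\}\times Z$, so the morphism is an isomorphism by proper base change. Tensor it with $\Lxi$, use \eqref{eq:L}, apply $\HH^r_c(\Ig/\Delta,-)$, and let $\Delta$ shrink.
\end{proof}

\subsection{Descent to the Newton stratum}\label{ss:descent}
From now on $Z\subset X$ runs through the $\Gamma$-stable quasi-compact closed subsets with $JZ=X$. By \eqref{eq:cocompact} and Lemma~\ref{lem:siegel}(1), every quasi-compact subset of $X$ lies in such a $Z$. Put $\Sigma_n=(J/\Gamma)^{n+1}$. For $\sigma=(g_0\Gamma,\dots,g_n\Gamma)\in\Sigma_n$, let $J_\sigma$ be its stabiliser, which is compact and open, and put
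\[
Z_\sigma=g_0Z\cap\dots\cap g_nZ .
\]
By Lemma~\ref{lem:siegel}(1), the $\sigma\in\Sigma_n$ with $Z_\sigma\ne\emptyset$ form finitely many $J$-orbits.

Recall two facts on smooth $\Ql$-representations of $J$: subrepresentations of finitely generated ones are finitely generated \cite{Be}, and the category has finite global dimension \cite[\S II.3]{SS}. The opens $\tube{gZ}_m$ cover $\Mcal_{m,C}$. Their \v Cech spectral sequence for compact supports has the finitely generated smooth terms $\bigoplus_{\sigma\in\Sigma_n}\HH^j_c(\tube{Z_\sigma}_m)$. So $\HH^j_c(\Mcal_m)$ is smooth and finitely generated; this is the argument of \cite[Prop.~4.4.13]{Fa}. Consequently, the $\Ext$ groups in the next theorem are finite-dimensional, and they vanish for $n$ beyond a bound depending only on $J$.

\begin{thm}\label{thm:ss}
There is a spectral sequence
\[
E_2^{n,r}=\bigoplus_{i+2d-j=r}\Ext^n_J\bigl(\HH^j_c(\Mcal_m),\HH^i_c(\Ig,\Lxi)\bigr)(-d)\ \Longrightarrow\ \HH^{n+r}_c(\Ssb^b,\Fscr_m).
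\]
\end{thm}

\begin{proof}
Consider the simplicial $\Ssb^b$-scheme
\[
Y_n(Z)=J\Big\backslash\coprod_{\sigma\in\Sigma_n}\Ig\times Z_\sigma=\coprod_{\sigma\in J\backslash\Sigma_n}J_\sigma\backslash(\Ig\times Z_\sigma).
\]
Each term on the right is the quotient of $\Ig/\Delta\times Z_\sigma$ by the finite group $J_\sigma/\Delta$, for a small open normal subgroup $\Delta\subset J_\sigma$. So $f_n\colon Y_n(Z)\to\Ssb^b$ is finite by Corollary~\ref{cor:finite}(3).

The fibres of $\pi$ on $k$-points are $J$-torsors. Hence the fibre of $f_n$ over $\pi(z,y)$ is $\Omega^{n+1}$, where $\Omega=\{g\Gamma\mid y\in gZ\}$ is finite and non-empty. The simplicial set $\Omega^{\bullet+1}$ is contractible, so $f_{\bullet*}\Ql$ is a resolution of $\Ql$. Tensoring it with $\Fscr_m$ gives a first quadrant spectral sequence of finite-dimensional vector spaces
\[
E_1^{n,r}(Z)=\HH^r_c(Y_n(Z),\Fscr_m)=\Bigl(\prod_{\sigma\in\Sigma_n}\HH^r_c(\Ig\times Z_\sigma,\Fscr_m)\Bigr)^J,
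\]
converging to $\HH^{n+r}_c(\Ssb^b,\Fscr_m)$. By Proposition~\ref{prop:kuenneth} and \eqref{eq:PD},
\[
E_1^{n,r}(Z)=\bigoplus_{i+2d-j=r}\Hom_J\Bigl(\bigoplus_{\sigma\in\Sigma_n}\HH^j_c(\tube{Z_\sigma}_m),\HH^i_c(\Ig,\Lxi)\Bigr)(-d),
\]
and $d_1$ is induced by the alternating sum of the face maps.

Now take the inverse limit over $Z$. Inverse limits are exact on finite-dimensional vector spaces, so we again get a spectral sequence with the same abutment. For fixed $\sigma$, the tubes $\tube{Z_\sigma}_m$ exhaust $\Mcal_{m,C}$. Therefore
\[
\varprojlim_ZE_1^{n,r}(Z)=\bigoplus_{i+2d-j=r}\Hom_J\bigl(\Ql[\Sigma_n]\otimes\HH^j_c(\Mcal_m),\HH^i_c(\Ig,\Lxi)\bigr)(-d).
\]
For any smooth representation $M$, the complex $\Ql[\Sigma_\bullet]\otimes M$ is a resolution of $M$. Its terms are sums of representations compactly induced from the compact open subgroups $J_\sigma$, so they are projective. This gives the second page.
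\end{proof}

\subsection{Equivariance}

\begin{prop}\label{prop:equivariance}
The direct limit over $m$ and $\Ksf^p$ of the spectral sequences of Theorem~\ref{thm:ss} is equivariant for $\Gsf(\Af)\times W_E$. The action on the abutment is compatible with the excision sequences of the Newton stratification and with the map of Axiom~\ref{axB}.
\end{prop}

\begin{proof}
The groups $\Gsf(\Af^p)$ and $W_E$ act on the sources and targets of $\pi$ and $\pi_m$, compatibly with these maps. They commute with $J$ and permute the sets $Z$. So they respect every step of the construction. It remains to treat $g\in G(\QQ_p)$, which does not act on $\Sscr$. The case $g=1$ gives the transition maps in $m$.

\emph{The action on the abutment.} Given $m_2$, choose $m_1$ such that $g$ defines $\Sh_{m_1}\to\Sh_{m_2}$. The associated quasi-isogeny $\phi\colon A\to g^*A$ gives, for some $n$, a morphism
\[
\Sh_{m_1}\to\Sscr\times_{\Sscr'}\Isog_n\times_{\Sscr'}\Sscr .
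\]
Let $\Tscr$ be the normalisation of the target in $\Sh_{m_1}$. It is a flat model of $\Sh_{m_1}$, with two proper maps $c_1,c_2\colon\Tscr\to\Sscr$ and a quasi-isogeny $\phi\colon c_1^*A\to c_2^*A$. Every $k$-point of $\Tscr$ lifts to characteristic zero, where $\phi$ preserves $t_{\et}$. So $\phi$ preserves the crystalline tensors at $k$-points. In particular $c_1^{-1}(\Ssb^b)=c_2^{-1}(\Ssb^b)$.

Let $\Psi_\Tscr=\RR\Psi\Ql$ on the special fibre $\bar\Tscr$. We have $\RR c_{1*}\Psi_\Tscr=\Psi_{m_1}$ and a natural map $c_2^*\Psi_{m_2}\to\Psi_\Tscr$, and $\phi$ identifies $c_1^*\Lxi$ with $c_2^*\Lxi$. Pull-back along $c_2$ therefore defines
\[
g^*\colon\HH^*_c(\Ssb^b,\Fscr_{m_2})\to\HH^*_c(\Ssb^b,\Fscr_{m_1}),
\]
and likewise for each locally closed union of strata. This map does not change if $\Tscr$ is replaced by a flat model proper over it. Since any two models proper over $\Sscr$ are dominated by a third, these maps compose to a group action in the limit. They commute with excision and with the map of Axiom~\ref{axB}, because both are natural for proper pull-back.

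\emph{The action on the covers.} Let $\mathfrak R$ be the formal scheme of tuples
\[
(z,y_1,y_2,w)\in\Igfr\times\Mfr\times\Mfr\times\Tscr\quad\text{with}\quad\pi(z,y_e)=c_e(w)\ \ (e=1,2),\quad\rho_{y_2}=\phi_w\rho_{y_1}.
\]
Let $R$ be its reduced scheme. Forgetting $y_2$ gives a morphism $R\to(\Ig\times X)\times_{\pi,c_1}\bar\Tscr$. It is finite, as the last equation determines the image of $y_2$ in $\Mfr'$. It is bijective on $k$-points by \eqref{eq:points}, since $\phi_w$ preserves tensors. So it is an isomorphism. Thus $(z,y_1,y_2,w)\mapsto(z,y_2)$ defines a $J$-equivariant morphism of $\Ig$-schemes
\[
\gamma\colon(\Ig\times X)\times_{\pi,c_1}\bar\Tscr\to\Ig\times X
\]
lying over $c_2$.

Given $Z_1$, by quasi-compactness there is a $Z_2$ such that $\gamma$ maps the part over $Z_1$ into $\Ig\times Z_2$. It then maps the part over $Z_{1,\sigma}$ into $\Ig\times Z_{2,\sigma}$ for all $\sigma$. We get a proper morphism of simplicial schemes $Y_\bullet(Z_1)\times_{\Ssb,c_1}\bar\Tscr\to Y_\bullet(Z_2)$. By proper base change along $c_1$, it induces a morphism from the spectral sequence for $(m_2,Z_2)$ to the one for $(m_1,Z_1)$. On the abutment this is $g^*$.

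\emph{The action on the first page.} Since $\gamma$ is a morphism over $\Ig$, compatible with the prime-to-$p$ towers, it takes $\pr_1^*a\cup\tilde u$ to $\pr_1^*a\cup\gamma^*\tilde u$. By Theorem~\ref{thm:product}, the formula $(z,y)\mapsto(z,y,yg,\pi_{m_1}(z,y))$ defines a morphism $\Ical\times\Mcal_{m_1,C}\to\mathfrak R_C$. Let $U\subset\tube{Z_{1,\sigma}}_{m_1}$ be quasi-compact and open, and let $u\in\HH^*(\tube{Z_{2,\sigma}}_{m_2},\Lambda)$. Naturality of \eqref{eq:sp} gives, on $\Ical\times U$,
\[
\spe^*\gamma^*\tilde u=(\mathrm{id}\times g)^*\spe^*\tilde u=\pr_2^*g^*u .
\]
So $\gamma^*\tilde u=\widetilde{g^*u}$ by Lemma~\ref{lem:spread}, and the same holds with $l$-adic coefficients. Under \eqref{eq:PD}, $g^*$ is dual to the trace along $g\colon\Mcal_{m_1}\to\Mcal_{m_2}$. This trace defines the action of $g$ on the $\Ext$ groups in $\Mant_{b,\mu}$, so the proof is complete.
\end{proof}

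\subsection{Mantovan's formula}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take the direct limit over $m$ and $\Ksf^p$ in Theorem~\ref{thm:ss}. Invariants and coinvariants of finite groups are exact. So the invariants of a term of the second page under the level subgroup given by $(m,\Ksf^p)$ form the corresponding term at that level, which is finite-dimensional. Thus the second page consists of finitely many admissible representations of $\Gsf(\Af)$. Recall also that $W_E$ acts trivially on $\HH^i_c(\Ig^b,\Lxi)$. By Proposition~\ref{prop:equivariance}, taking Euler characteristics gives
\[
\sum_i(-1)^i\varinjlim_{m,\Ksf^p}\HH^i_c(\Ssb^b,\Fscr_m)=\sum_i(-1)^i\Mant_{b,\mu}\Bigl(\varinjlim_{\Ksf^p}\HH^i_c(\Ig^b_{\Ksf^p},\Lxi)\Bigr).
\]
By Corollary~\ref{cor:finite}(1), the Newton stratification of $\Ssb'$ induces a finite filtration of $\Ssb$ by closed subsets whose successive differences are disjoint unions of strata $\Ssb^b$. By excision, the sum over $b$ of the left hand sides is $\sum_i(-1)^i\varinjlim\HH^i_c(\Ssb,\Fscr_m)$. By \eqref{eq:Fm} and Axiom~\ref{axB}, this equals $\sum_i(-1)^i\varinjlim_\Ksf\HH^i_c(\Sh_\Ksf(\Gsf,\Xsf)_{\bar E},\Lxi)$.
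\end{proof}

\end{document}
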